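# Extensive class separation and its exact inversion temperature in Bayesian neural networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The distance between class manifolds has been proposed as a signature of feature learning in Bayesian networks whose width $N$ is proportional to the number of samples. Kernel renormalization predicts that training shifts the squared distance by a bounded amount, and numerical evaluation of this prediction shows a peak in temperature. We compute the distance rigorously for a nonlinear one-hidden-layer network with standard scaling, trained on any finite mixture of linearly independent clusters with high-dimensional noise and arbitrary binary labels. The solution holds at every load above an explicit temperature, and at every temperature at small load. We find that (i) the shift is of order $N$, (ii) for two opposite clusters the distance has at most one peak, whose location we determine exactly, and (iii) the weights of a typical hidden unit follow an explicit non-Gaussian law. For tight clusters with a common fraction $\epsilon$ of mislabeled samples, the inversion temperature generically tends to $8\epsilon(1-\epsilon)$, whatever the geometry, activation and load.

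---

*Introduction—* A network that learns features rearranges its internal representation of the data, and the distance between two classes in a hidden layer is a simple probe of this rearrangement. Under gradient descent the classes first separate and then approach each other while the hardest samples are fitted. The turning point depends only weakly on the architecture [1].

At equilibrium, the question has been studied in the proportional limit, where the number of samples $P$ and the width $N$ diverge at fixed load $\alpha=P/N$. Kernel renormalization describes this limit by rescaling the infinite-width kernel $K$ with a scalar $\bar Q$ [2,3]. It is exact for linear networks [4] and rests on a Gaussian-equivalence assumption for nonlinear ones. It predicts that the similarity matrix of the features differs from $K$ by $O(1/N)$ [5]. Corti, Pacelli, Rotondo and Gherardi [6] showed that these corrections add up to a finite shift of the squared class distance. Evaluating their formula on image data, they found a peak at positive temperature. They also obtained finite corrections to the weight covariance.

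Later work extended kernel renormalization to deep networks [7], and found that at large load a few units condense out of a bulk that is still described by a rescaled $K$ [8]. Adaptive-kernel theories instead tilt the law of each unit. They do so mostly in mean-field scaling [9], or through fluctuation expansions with order parameters whose dimension grows with $P$ [10]. A rigorous treatment of nonlinear networks in the proportional limit is available for Bayes-optimal learning on unstructured inputs [11]. To our knowledge, no previous work proves the inversion for a nonlinear network or locates it.

Here we obtain three results for clustered data, without assuming Gaussian equivalence.

(i) Training shifts the squared distance by an amount proportional to $N$. The formula of Ref. [6] misses this leading term, which is present at arbitrarily small load and without condensation.

(ii) We prove the nonmonotonicity in temperature, with an exact inversion point and a sharp condition for its existence at small load.

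(iii) We determine the joint limiting law of the readout weight of a unit and its overlaps with the clusters.

*Setting of the learning problem—* The network is $f(x^\mu)=N^{-1/2}\sum_i v_i\sigma(h_i^\mu)$, with $h_i^\mu=w_i\cdot x^\mu/\sqrt{N_0}$. All weights have standard Gaussian priors. The likelihood is $\exp(-|f(X)-y|^2/2T)$ with $y^\mu=\pm1$, and $\langle\cdot\rangle$ is the posterior average. We take $P/N\to\alpha\in(0,\infty)$.

The activation is odd and $C^2$, with $|\sigma|\le1$ and bounded derivatives $\sigma',\sigma''$. We also require $\sigma'$ to be positive and log-concave. Both erf and tanh qualify. The observable is

$$D^2=\sum_{i=1}^N\Big(\frac2P\sum_{\mu=1}^P y^\mu\sigma(h_i^\mu)\Big)^2, \tag{1}$$

which for balanced classes is the squared distance between the class means used in Refs. [1,6].

Each sample belongs to one of $G$ groups, labeled by $c$, and has the form

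$$x^\mu/\sqrt{N_0}=\tau^\mu u_{c(\mu)}+n^\mu,\qquad \tau^\mu=\pm1 .$$

A group thus consists of a cluster at $u_c$ and, possibly, its mirror image. The Gram matrix $R_{cc'}=u_c\cdot u_{c'}$ is fixed and positive definite. Put $\eta^\mu=\tau^\mu y^\mu$. We assume only that the fraction of samples in group $c$ tends to some $p_c>0$, and that the mean of $\eta^\mu$ in that group tends to some $\bar\eta_c$. Let $s_c^2=1-\bar\eta_c^2$. If a fraction $\epsilon_c$ of the group is labeled against the majority, then $s_c^2=4\epsilon_c(1-\epsilon_c)$. These are the hard samples.

The noise vectors should be nearly orthogonal, with squared length $\omega>0$. Let $\Pi$ project on the span of the $u_c$, and let $\Gamma_{\mu\nu}=n^\mu\cdot(1-\Pi)n^\nu$. We measure the departure from orthogonality by

$$\delta^2=\|\Gamma-\omega\mathbb 1\|_{\rm op}^2+\sum_\mu\big[(\Gamma_{\mu\mu}-\omega)^2+|\Pi n^\mu|^2\big]. \tag{2}$$

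For a Gaussian mixture, $n^\mu\sim\mathcal N(0,\omega\mathbb 1/N_0)$ with $N_0\ge P$, standard singular-value bounds give $\delta=O(\sqrt{P/N_0})$ with probability tending to one [12].

*Extensive displacement of the features—* Describe a unit by its readout $v$ and its overlaps $m_c=w\cdot u_c$, whose prior is $\mathcal N(0,R)$. With $\xi$ a standard Gaussian, define

$$\bar\sigma(t)=\mathbb E\,\sigma(t+\sqrt\omega\,\xi),\qquad V(t)=\operatorname{Var}\sigma(t+\sqrt\omega\,\xi),\qquad V_c=V(m_c).$$

Let $\ell=\sqrt\omega\,\|\sigma'\|_\infty$. Then $0<V\le\min(1,\ell^2)$ by the Gaussian Poincaré inequality, and $V$ vanishes at infinity.

For $\gamma\in\mathbb R^G$ with $\inf_m(1+\gamma\cdot V)>0$, let $\mathbb E_\gamma$ be the average over the tilted law

$$\pi_\gamma(v,m)=e^{-\Psi(\gamma)}\,e^{-v^2\,\gamma\cdot V/2}\,\pi_0(v,m), \tag{3}$$

where $\pi_0$ is the prior and $\Psi$ normalizes. Set $k_c(\gamma)=\mathbb E_\gamma[v^2V_c]$. The tilt is fixed by

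$$\gamma_c=\alpha p_c\,g_c(z_c),\qquad g_c(z)=\frac{z-s_c^2}{z^2},\qquad z_c=T+k_c(\gamma). \tag{4}$$

Finally, let

$$d(T)=\mathbb E_{\gamma(T)}[\Delta(m)^2],\qquad \Delta(m)=2\sum_c p_c\bar\eta_c\,\bar\sigma(m_c). \tag{5}$$

The corresponding prior value is $d_0=\mathbb E_0[\Delta^2]$.

**Theorem 1.** *Let $T>T_0=\min\{1,2\ell\sqrt\alpha\}$. Then Eq. (4) has exactly one solution $\gamma(T)$, which is smooth in $T$. Fix $\zeta>0$ and a measurable $\psi$ with $|\psi|\le C(1+v^2+|m|^2)$. There are $\delta_0,c_0>0$ such that, for $\delta\le\delta_0$ and large $N$,*

$$\Big|\frac{D^2}{N}-d(T)\Big|\le\zeta,\qquad \Big|\frac1N\sum_i\psi(v_i,m_i)-\mathbb E_\gamma\psi\Big|\le\zeta \tag{6}$$

*with posterior probability at least $1-e^{-c_0N}$. If $\delta\to0$, then $\langle D^2\rangle/N\to d(T)$ and $\langle\psi(v_1,m_1)\rangle\to\mathbb E_\gamma\psi$.*

*If $\alpha$ is below a positive threshold depending only on $\sigma,R,\omega,p,\bar\eta$, the same holds with $T_0=0$. In this case $\gamma(T)$ is the unique solution with $\min_ck_c(\gamma)\ge\frac12\min_ck_c(0)$.*

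The proof is in Secs. S1–S3 of the Supplemental Material (SM). The mechanism is as follows. The network fits the mean label of each group at no extensive cost. The remaining label variance $s_c^2$ must be accounted for by $z_c$, the sum of the temperature and the variance of the output within the group. Every unit contributes $v^2V_c/N$ to that variance. With $P\propto N$ samples, each unit therefore feels a force of order one on its overlaps with the clusters.

For comparison, the prediction of Ref. [6] can be written with $\tilde K=T\mathbb 1+\bar QK$ as

$$\langle D^2\rangle-\langle D^2\rangle_{\rm prior}=\frac{4\bar Q}{P^2}\Big[(y^\top K\tilde K^{-1}y)^2-y^\top K\tilde K^{-1}Ky\Big]. \tag{7}$$

Their saddle-point equation reads $1/\bar Q=1+N^{-1}[\operatorname{Tr}K\tilde K^{-1}-y^\top\tilde K^{-1}K\tilde K^{-1}y]$, so $1/\bar Q\le1+\alpha/T$. Since $0\preceq\bar QK\tilde K^{-1}\preceq\mathbb 1$ and $y^\top Ky\le P^2$, Eq. (7) lies between $-4$ and $4(1+\alpha/T)$ for every dataset. A finite number of condensed units also gives a bounded shift, because each unit contributes at most 4 to Eq. (1).

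The true shift for $\delta\to0$ is $N[d(T)-d_0]+o(N)$, and we show next that $d\ne d_0$. Because $\langle D^2\rangle/N$ is an average of entries of the similarity matrix with weights of order $P^{-2}$, those entries themselves move by order one.

*Inversion of the class distance—* Take two clusters at $\pm u$, with $|u|^2=\rho$ and a fraction $\epsilon$ of flipped labels. This is the case $G=1$, with $s^2=4\epsilon(1-\epsilon)$ and $d=4(1-2\epsilon)^2\,\mathbb E_\gamma[\bar\sigma(m)^2]$.

**Theorem 2.** *Let $0<\epsilon<1/2$, and define*

$$T^*=2s^2-k\!\left(\frac{\alpha}{4s^2}\right). \tag{8}$$

*(a) If $T^*>T_0$, then $d$ increases strictly on $(T_0,T^*]$ and decreases strictly on $[T^*,\infty)$. Otherwise it decreases strictly on $(T_0,\infty)$. In both cases $d\to d_0$ as $T\to\infty$.*

*(b) The shift $d(T)-d_0$ has the sign of $T+k(0)-s^2$.*

*(c) The peak height is $4(1-2\epsilon)^2\,\mathbb E_{\alpha/4s^2}[\bar\sigma^2]$. It exceeds $d_0$ and increases strictly with $\alpha$.*

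*(d) Two temperatures $T,T'>T_0$ with $s^2/z(T)+s^2/z(T')=1$ give the same law $\pi_\gamma$.*

*(e) At sufficiently small load these statements hold with $T_0=0$, and the peak exists if and only if $8\epsilon(1-\epsilon)\ge k(0)$.*

The proof is in Sec. S4. Here $k(0)=\mathbb E_0V$ is the prior variance of a feature within a cluster. The inversion occurs exactly when $z=2s^2$. At higher temperature, cooling drives the units toward saturation, which suppresses output noise and separates the classes. At lower temperature, the network needs that noise to fit the hard samples, and by (d) the hidden layer retraces its path. Without hard samples, $d$ decreases throughout $(T_0,\infty)$. With random labels, $d=0$.

The condition $T^*>T_0$ is mild. For erf with $\omega\le1$ and $\epsilon=1/4$, one has $1<T^*<3/2$ for every $\rho$ and every load. For any other $\epsilon$ and $\alpha$, the condition holds once $\omega$ is small. Applying Theorem 1 at three temperatures shows that the peak of order $N$ persists for Gaussian mixtures with $P$, $N$ and $N_0$ all proportional, provided $N_0/P$ is a large enough constant.

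For general mixtures, the inversion can be located when the clusters are tight. Let $\Delta_0$ be $\Delta$ with $\sigma$ in place of $\bar\sigma$, and put

$$J_n=-\frac12\sum_cp_c\,s_c^{2n}\operatorname{Cov}_0\big(\Delta_0^2,\sigma'(m_c)^2\big),\qquad n=0,1 .$$

**Corollary 3.** *At any load, as $\omega\to0$, uniformly for $T$ in compact subsets of $(0,\infty)$,*

$$d(T)-d_0=\alpha\omega\,\frac{J_0T-J_1}{T^2}+o(\omega). \tag{9}$$

*If $J_0J_1>0$, then $d$ has a local extremum at a temperature tending to $2J_1/J_0$. If all $\epsilon_c=\epsilon>0$ and $J_0\ne0$, this limit is $8\epsilon(1-\epsilon)$.*

The last value does not depend on the number or arrangement of the clusters, on the activation, or on the load. The extremum is a maximum for $J_0>0$. It is a minimum for $J_0<0$, which happens for two nearly parallel centroids with opposite labels (Sec. S4).

*Microscopic statistics of the weights—* By Theorem 1, the overlaps of a typical unit have density proportional to

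$$e^{-m^\top R^{-1}m/2}\,(1+\gamma\cdot V)^{-1/2}. \tag{10}$$

Given $m$, the readout is a centered Gaussian of variance $1/(1+\gamma\cdot V)$. The two layers are therefore dependent whenever $\gamma\neq0$. The choice $\psi=v^2\mathbf 1_{|v|>M}$ with large $M$ shows that there are no readouts of order $\sqrt N$, so no unit condenses.

For two clusters, the weight variance along $u$ is $\mathbb E_\gamma[m^2]/\rho$. It has the same monotonicity as $d$ and peaks at the same $T^*$. To first order in $\alpha$, it agrees with the general weight formula in the SM of Ref. [6] (Sec. S4). It also shifts for random labels, so a finite change of the weight covariance does not by itself indicate that the labels have been learned.

The deformation can be as large as possible. For erf and $2s^2>1$, let $\alpha\to\infty$ at $T=T^*$. If $2\rho>1+4\omega$, the units saturate completely and $d(T^*)\to4(1-2\epsilon)^2$, the value for binary features that encode the cluster perfectly. If $2\rho<1+4\omega$, the limit is strictly smaller (Sec. S4).

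*Discussion and conclusions—* On clustered data, standard-scaled networks of proportional width learn features at leading order. The class distance proposed in Ref. [6] does invert with temperature, but the effect is larger by a factor $N$ than predicted there. It comes from a deformation of all the units, which a scalar rescaling of the kernel cannot represent, with or without finitely many condensed units. Tilted single-unit laws are familiar from adaptive theories [9]. Here the tilt arises in standard scaling, has only $G$ parameters, and is proved to be exact.

Our data have $y^\top Ky\propto P^2$ whenever $d_0>0$. This is the growth reported for CIFAR-10 and MNIST in Ref. [6], but we prove nothing about those datasets and report no simulations. Our results also do not contradict Eq. (7) for weakly structured data with $y^\top Ky=O(P)$. Three cases remain open: strongly correlated noise, deeper networks, and $T\le T_0$ beyond small load, where condensation [8] may set in.

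---

# Supplemental Material

## S1. Solution of the self-consistent equations

Set $\kappa_-=0$, except for the small-load statement, where $\kappa_-=\frac12\min_ck_c(0)$. Put $z_-=T+\kappa_-$. We treat two cases:

- (A) $T>1$ and $\kappa_-=0$. Put $\gamma_-=0$.
- (B) $z_->2\ell\sqrt\alpha$. Put $\gamma_-=\alpha/z_-^2$.

Define the box $\mathcal C=\prod_c[-\gamma_-p_c,\;2\alpha p_c/z_-]$. It has three properties.

- It contains the vector $(\alpha p_cg_c(z_c))_c$ in its interior whenever all $z_c\ge z_-$.
- On it, $1+\gamma\cdot V\ge1-\gamma_-\ell^2\ge3/4$.
- On it, $k_c>\kappa_-$. When $\kappa_->0$, this holds for small $\alpha$ uniformly in $T$, because $\mathcal C$ shrinks to the origin.

Differentiating Eq. (3) gives $\nabla\Psi=-k/2$ and $\partial k/\partial\gamma=-H$, where $H_{cc'}=\frac12\operatorname{Cov}_\gamma(v^2V_c,v^2V_{c'})$. The $V_c$ are linearly independent, since $m$ has full support and $V$ is positive and vanishes at infinity. Hence $H\succ0$. Integrating over $v$,

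$$x^\top Hx\le\frac32\,\mathbb E_\gamma\frac{(x\cdot V)^2}{(1+\gamma\cdot V)^2}. \tag{S1}$$

**Uniqueness.** Let $\gamma,\gamma'$ solve Eq. (4) with $z_c,z_c'\ge z_-$. Both lie in $\mathcal C$. Subtracting the equations gives

$$\gamma-\gamma'=F\bar H(\gamma-\gamma'),\qquad F=\operatorname{diag}(F_c),\qquad F_c=\frac{\alpha p_c}{z_cz_c'}\Big(1-\frac{s_c^2}{z_c}-\frac{s_c^2}{z_c'}\Big),$$

where $\bar H$ is the average of $H$ over the segment from $\gamma'$ to $\gamma$. Let $F_+$ be the positive part of $F$, and take $x=F_+^{1/2}e$ with $|e|=1$. By Cauchy–Schwarz, $(x\cdot V)^2\le\sum_cF_{+,c}V_c^2$.

In case (A), $F_c\le\gamma_c/z_c'\le\gamma_c$, and likewise $F_c\le\gamma_c'$. The sum is therefore at most $\tilde\gamma\cdot V$ for every $\tilde\gamma$ on the segment. Since $t/(1+t)^2\le1/4$, the right side of Eq. (S1) is at most $3/8$.

In case (B), $F_c\le\alpha p_c/z_-^2$, so the sum is at most $\alpha\ell^2/z_-^2\le1/4$. The right side of Eq. (S1) is at most $\frac32\cdot\frac{16}9\cdot\frac14=\frac23$.

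In both cases $\|F_+^{1/2}\bar HF_+^{1/2}\|\le2/3$. The matrix $F\bar H$ is similar to $\bar H^{1/2}F\bar H^{1/2}\preceq\bar H^{1/2}F_+\bar H^{1/2}$, so

$$\text{all eigenvalues of }F\bar H\text{ are real and at most }2/3. \tag{S2}$$

Hence $\gamma=\gamma'$. At $\gamma=\gamma'$, the matrix $\mathbb 1-FH$ is the Jacobian of Eq. (4). It is invertible, so the solution is smooth in $T$.

**Existence.** For $\kappa\in[\kappa_-,\infty)^G$, define

$$\mathcal L_c(z)=-\frac12\log(2\pi z)-\frac{s_c^2}{2z},\qquad U(\kappa)=\alpha\sum_cp_c\,\mathcal L_c(T+\kappa_c),$$

$$\Phi(\kappa)=U(\kappa)+\min_{\gamma\in\mathcal C}\big[\tfrac12\gamma\cdot\kappa+\Psi(\gamma)\big]. \tag{S3}$$

The minimizer $\hat\gamma(\kappa)$ is unique by strict convexity. Thus $\Phi$ is $C^1$, with $2\partial_c\Phi=\hat\gamma_c-\alpha p_cg_c(T+\kappa_c)$. Since $0\in\mathcal C$, we have $\Phi\le U$, and $U\to-\infty$ at infinity. So $\Phi$ attains its maximum.

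If $\kappa_c=\kappa_-$, the bracket in Eq. (S3) decreases in $\gamma_c$, because $k_c>\kappa_-$. Then $\hat\gamma_c$ is at the upper end of its interval and $\partial_c\Phi>0$. Every maximizer is therefore interior and satisfies $\hat\gamma_c=\alpha p_cg_c(T+\kappa_c)$. This point is interior to $\mathcal C$, so $\kappa=k(\hat\gamma)$, and $\hat\gamma$ solves Eq. (4).

By uniqueness, $\Phi$ has a single maximizer $\kappa^*=k(\gamma^*)$, with $\gamma^*=\gamma(T)$. We write $\Phi^*$ for the maximum.

## S2. Derivation of the single-unit law for orthogonal noise

Under the prior, $|f(X)-y|^2$ has mean at most $2P$. By Jensen's inequality, the partition function obeys $\mathcal Z\ge e^{-P/T}$. For any data, therefore,

$$\text{posterior}\le e^{P/T}\times\text{prior}. \tag{S4}$$

Let $\theta=(v_i,m_i)_{i\le N}$ and $\mathcal B=\{\sum_i(v_i^2+|m_i|^2)\le AN\}$. By Eq. (S4) and Gaussian tail bounds, for large $A$ the complement of $\mathcal B$ has exponentially small posterior probability and contributes $o(1)$ to averages of $\psi$. We work on $\mathcal B$, where all error terms below are uniform. Constants may depend on $T$ and $A$.

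**Factorization.** Suppose $\delta=0$. The variables $\tau^\mu w_i\cdot n^\mu$ are then independent $\mathcal N(0,\omega)$, and independent of $\theta$. We integrate them out and use that $\sigma$ is odd. The posterior of $\theta$ is proportional to its prior times

$$\mathcal W=\prod_\mu q_{c(\mu)}(\eta^\mu),$$

where $q_c$ is the density, at fixed $\theta$, of $N^{-1/2}\sum_iv_i\sigma(m_{ic}+\sqrt\omega\,\xi_i)+\sqrt T\xi_0$, with independent standard Gaussians $\xi_i$.

As in Ref. [8], we separate units with large readouts from the rest. Let $I=\{i:|v_i|>N^{1/4}\}$, and put

$$\kappa_c=\frac1N\sum_{i\notin I}v_i^2V(m_{ic}),\qquad a=\frac1N\sum_{i\in I}v_i^2,\qquad b_c=\frac1{\sqrt N}\sum_iv_i\bar\sigma(m_{ic}),$$

$$Y_c=\frac1{\sqrt N}\sum_{i\in I}v_i\big[\sigma(m_{ic}+\sqrt\omega\,\xi_i)-\bar\sigma(m_{ic})\big].$$

Let $\varphi_z$ be the centered Gaussian density of variance $z$. Inside $\varphi_T$, replace the centered summands with $i\notin I$ one at a time by Gaussians of equal variance. By Taylor's formula, the total error is at most $C\|\varphi_T'''\|_\infty N^{-3/2}\sum_{i\notin I}|v_i|^3=O(N^{-1/4})$. Writing $z_c=T+\kappa_c\in[T,T+A]$, we get

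$$q_c(\eta)=\mathbb E\,\varphi_{z_c}(\eta-b_c-Y_c)+O(N^{-1/4}). \tag{S5}$$

**Bound on the likelihood.** We claim that, when all $\kappa_c\ge\kappa_-$,

$$N^{-1}\log\mathcal W\le U(\kappa)+a/8+o(1). \tag{S6}$$

In case (A), let $x^\circ_\mu$ be $\eta^\mu$ minus its empirical mean in group $c$, and let "av" denote the average over that group. Hoeffding's lemma [12] gives $\operatorname{av}e^{\lambda x^\circ_\mu}\le e^{\lambda^2/2}$. For every $t$ and every $z\ge1$,

$$\operatorname{av}\frac{\varphi_z(x^\circ_\mu-t)}{\varphi_z(x^\circ_\mu)}\le\exp\Big(\frac{t^2}{2z^2}-\frac{t^2}{2z}\Big)\le1 .$$

The denominators are bounded below. Averaging over $Y_c$ and using Eq. (S5) gives $\operatorname{av}[q_c(\eta^\mu)/\varphi_{z_c}(x^\circ_\mu)]\le1+o(1)$. By Jensen's inequality, $\operatorname{av}\log q_c\le\mathcal L_c(z_c)+o(1)$, which proves Eq. (S6).

In case (B), $Y_c$ is a centered $\ell\sqrt a$-Lipschitz function of standard Gaussians, so $\mathbb Ee^{tY_c}\le e^{t^2\ell^2a/2}$ [12]. Using $-x^2/2z\le-tx+zt^2/2$ and optimizing over $t$,

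$$\mathbb E\,\varphi_z(x-Y_c)\le(2\pi z)^{-1/2}\exp\Big[-\frac{x^2}{2(z+\ell^2a)}\Big].$$

If $|b_c|$ exceeds a sufficiently large constant, both $q_c(\pm1)$ are below $e^{\mathcal L_c(z_c)}$. Otherwise this upper bound, taken at $x=\pm1-b_c$, is bounded away from zero, so the error in Eq. (S5) changes it only by a factor $1+o(1)$. Since $\operatorname{av}(\eta^\mu-b_c)^2\ge s_c^2-o(1)$, in either event

$$\operatorname{av}\log q_c\le\mathcal L_c(z_c)+\frac{\ell^2a}{2z_-^2}+o(1).$$

As $\alpha\ell^2/z_-^2\le1/4$, Eq. (S6) follows.

**Lower bound on the normalization.** Draw the units independently from $\pi_{\gamma^*}$. With probability tending to one, $I$ is empty, $\theta\in\mathcal B$, and $|\kappa-\kappa^*|\le r$, for any fixed $r>0$.

The vector $b$ converges to a centered Gaussian with covariance $\mathbb E_{\gamma^*}[v^2\bar\sigma(m_c)\bar\sigma(m_{c'})]$. This matrix is nonsingular, because $m$ has full support and $\bar\sigma$ is odd and nonzero. The additional event $|b-\bar\eta|\le r$ therefore has probability bounded below.

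On the intersection of these events, Eq. (S5) gives $N^{-1}\log\mathcal W\ge U(\kappa^*)-O(r)-o(1)$. The density of the prior with respect to $\pi_{\gamma^*}^{\otimes N}$ is $\exp N[\gamma^*\cdot\kappa/2+\Psi(\gamma^*)]$ there. Letting $r\to0$,

$$\mathbb E_{\rm prior}[\mathbf 1_{\mathcal B}\mathcal W]\ge e^{N\Phi^*-o(N)}. \tag{S7}$$

**Concentration.** For $\gamma\in\mathcal C$ and small $|t|$, dominated convergence gives

$$\log\mathbb E_0\exp\Big[-\tfrac12v^2\gamma\cdot V\,\mathbf 1_{|v|\le N^{1/4}}+\tfrac18v^2\mathbf 1_{|v|>N^{1/4}}+t\psi\Big]\longrightarrow\Psi(\gamma)+\log\mathbb E_\gamma e^{t\psi}.$$

Indeed, the exponent is at most $v^2/8+|t\psi|$. Let $\mathcal A$ be the part of $\mathcal B$ where $|\kappa-\kappa^0|\le r$ and all $\kappa_c\ge\kappa_-$. On $\mathcal A$ we have $1\le e^{N[\gamma\cdot(\kappa^0-\kappa)/2+O(r)]}$. Combining this with Eq. (S6) and the independence of the units under the prior,

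$$\frac1N\log\mathbb E_{\rm prior}\big[\mathbf 1_{\mathcal A}\mathcal W\,e^{t\sum_i\psi_i}\big]\le U(\kappa^0)+\tfrac12\gamma\cdot\kappa^0+\Psi(\gamma)+\log\mathbb E_\gamma e^{t\psi}+O(r)+o(1). \tag{S8}$$

For $t=0$ and $\gamma=\hat\gamma(\kappa^0)$, the right side is $\Phi(\kappa^0)+O(r)+o(1)$. Cover the compact range of $\kappa$ outside a neighborhood of $\kappa^*$ by finitely many small balls. Comparison with Eq. (S7) shows that this range has exponentially small posterior probability.

Next take $\kappa^0=\kappa^*$, $\gamma=\gamma^*$ and $t>0$. By Markov's inequality, the part of $\mathcal A$ where $N^{-1}\sum_i\psi_i>\mathbb E_{\gamma^*}\psi+\zeta$ has posterior probability at most $\exp N[-t\zeta+O(t^2)+O(r)+o(1)]$. Choose $t$ small and then $r$ small, and repeat with $-\psi$. This proves the second inequality of Eq. (6) for $\delta=0$ and $\kappa_-=0$.

**Small load.** Case (A) covers $T>1$. For $T\le1$ and $\kappa_->0$, it remains to exclude the event $\min_c\kappa_c<\kappa_-$.

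Two independent copies of $t+\sqrt\omega\,\xi$ fall in $[-2,-1]$ and $[1,2]$ with probability at least $C^{-1}e^{-Ct^2}$. Hence $V(t)\ge C^{-1}e^{-Ct^2}$, after enlarging $C$, and $\mathbb E_0(v^2V_c)^{-\vartheta}<\infty$ for some $\vartheta\in(0,1/2)$. Chernoff's bound gives

$$\mathbb P_{\rm prior}(\kappa_c\le x)\le e^{\lambda xN}\big(\mathbb E_0e^{-\lambda v^2V_c}+o(1)\big)^N .$$

For small $x$, take $\lambda=1/x$ and use $e^{-t}\le t^{-\vartheta}$. For the remaining $x\le\kappa_-$, take a small fixed $\lambda$ and use $\kappa_-<k_c(0)$. This yields a constant $c_1>0$, independent of $T$ and $\alpha$, such that for each $x\in(0,\kappa_-]$,

$$\mathbb P_{\rm prior}\big(\min_c\kappa_c\le x\big)\le\exp[-c_1N\log(e/x)+o(N)].$$

If all $z_c\ge x/2$, Eq. (S5) gives $N^{-1}\log\mathcal W\le\frac\alpha2\log(1/x)+o(1)$. Split the range of $\min_c\kappa_c$ at the points $x=2^{-j}\kappa_-$, stopping at the first $x\le T$. For $\alpha<c_1$, the total weight of these finitely many pieces is at most $e^{-c_1N/2+o(N)}$.

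On the other hand, $\Phi^*\ge\Phi(k(0))=U(k(0))\ge-C\alpha$, uniformly in $T\le1$. For small $\alpha$, Eq. (S7) therefore makes the event exponentially unlikely.

## S3. Nonorthogonal noise and the squared distance

**Stability.** Let $\delta\le1$, $\mathcal E=\Gamma-\omega\mathbb 1$ and $\theta\in\mathcal B$. Note that $\theta$ determines $\Pi w_i$, with $|\Pi w_i|^2=m_i^\top R^{-1}m_i$. For $t\in[0,1]$, consider the preactivations

$$h_i^\mu(t)=\tau^\mu m_{i,c(\mu)}+t\,w_i\cdot\Pi n^\mu+\chi_i^\mu,$$

with independent vectors $\chi_i\sim\mathcal N(0,\omega\mathbb 1+t\mathcal E)$. At $t=0$ this is the model of Sec. S2, and at $t=1$ it is the actual model.

Put $r=f-y$ and $L_t=-\log\mathbb E_\chi e^{-|r|^2/2T}\ge0$, and let $\langle\cdot\rangle_t$ be the associated Gibbs average. Write $\sigma'_{i\mu}=\sigma'(h_i^\mu(t))$, and similarly for $\sigma''$. Gaussian integration by parts gives

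$$\begin{aligned}\partial_tL_t={}&\frac1{T\sqrt N}\sum_{i,\mu}v_i\,(w_i\cdot\Pi n^\mu)\langle r_\mu\sigma'_{i\mu}\rangle_t-\frac1{2T^2N}\sum_{i,\mu,\nu}v_i^2\,\mathcal E_{\mu\nu}\langle r_\mu r_\nu\sigma'_{i\mu}\sigma'_{i\nu}\rangle_t\\&+\frac1{2T}\sum_{i,\mu}\mathcal E_{\mu\mu}\Big\langle\frac{v_i^2}N\sigma_{i\mu}'^2+\frac{v_i}{\sqrt N}\,r_\mu\sigma''_{i\mu}\Big\rangle_t .\end{aligned}$$

By Eq. (2) and Cauchy–Schwarz, the three terms are bounded by constant multiples of

$$\delta\sqrt N\langle|r|\rangle_t,\qquad\delta\langle|r|^2\rangle_t,\qquad\delta\big(\sqrt P+\sqrt N\langle|r|\rangle_t\big).$$

Nonnegativity of relative entropy gives $\langle|r|^2\rangle_t\le2TL_t$. Thus $|\partial_tL_t|\le C\delta(N+L_t)$. By Grönwall's inequality, the weights $Z_t=e^{-L_t}$ satisfy

$$e^{-C\delta N}Z_0^{1+C\delta}\le Z_1\le e^{C\delta N}Z_0^{1-C\delta}.$$

Average over $\theta$, apply Jensen's inequality to each side, and use $e^{-P/T}\le\mathcal Z\le1$. An event in $\mathcal B$ with posterior probability at most $e^{-c_0N}$ for $\delta=0$ then has probability at most $e^{-(c_0-C'\delta)N+O(1)}$ for the actual data. This proves the second inequality of Eq. (6) for small $\delta$.

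**The distance.** Let $\Delta_i=\frac2P\sum_\mu y^\mu\sigma(h_i^\mu)$. Under the prior and at fixed $\theta$, the $\Delta_i$ are independent. Each is a Lipschitz function of standard Gaussians, with constant $2\|\sigma'\|_\infty(\|\Gamma\|_{\rm op}/P)^{1/2}$.

The Euclidean norm of $(\Delta_i-\mathbb E[\Delta_i|\theta])_i$ thus has bounded mean and Lipschitz constant $O(P^{-1/2})$. By Gaussian concentration, it exceeds $N^{1/4}$ with probability at most $e^{-N^{3/2}/C}$. By Eq. (S4), this event is also negligible under the posterior.

Equation (2) and the bounds on $\sigma'$ and $\sigma''$ give $\mathbb E[\Delta_i|\theta]=\Delta(m_i)+o(1)(1+|m_i|)$. On $\mathcal B$, therefore,

$$D^2/N=N^{-1}\sum_i\Delta(m_i)^2+o(1).$$

The choice $\psi=\Delta^2$ proves the first inequality of Eq. (6). The statements about averages follow from $D^2\le4N$, the restriction to $\mathcal B$, and exchangeability of the units. The same argument under the prior gives $d_0$. This completes the proof of Theorem 1. ∎

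## S4. Temperature dependence

**Monotonicity in the tilt.** Let $\xi,\xi_t$ be standard Gaussians with correlation $t$. The Gaussian covariance identity reads

$$V(m)=\omega\int_0^1\mathbb E\big[\sigma'(m+\sqrt\omega\,\xi)\,\sigma'(m+\sqrt\omega\,\xi_t)\big]\,dt . \tag{S9}$$

Marginals of log-concave functions are log-concave [13]. For each $t<1$, the integrand is therefore even and log-concave in $m$. Hence $V$ is nonincreasing in $|m|$, and it is not constant.

Take $G=1$, and let $\psi(m)$ be even, strictly increasing in $|m|$, and of at most quadratic growth. By Eq. (10),

$$\frac{d}{d\gamma}\mathbb E_\gamma\psi=-\frac12\operatorname{Cov}_\gamma\Big(\psi,\frac V{1+\gamma V}\Big)>0, \tag{S10}$$

because the two arguments are monotone in $|m|$ in opposite directions. This applies to $\bar\sigma^2$ and to $m^2$.

**Proof of Theorem 2.** Differentiating Eq. (4), and using $FH\le2/3$ from Eq. (S2),

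$$\frac{dz}{dT}=\frac1{1-FH}>0,\qquad \frac{d\gamma}{dT}=\frac{\alpha\,(2s^2-z)}{z^3\,(1-FH)} .$$

As $T\to\infty$, we have $z\to\infty$ and $\gamma\to0$. If $z=2s^2$, then $\gamma=\alpha/4s^2$ and $T=T^*$. Conversely, if $T^*>T_0$, then $\alpha/4s^2$ solves Eq. (4) at $T^*$, and by uniqueness it equals $\gamma(T^*)$. With Eq. (S10), this proves (a) and (c). For $s=0$, the derivative $d\gamma/dT$ is always negative.

For (b), recall that $k$ is strictly decreasing. If $\gamma>0$, then $s^2<z<T+k(0)$. The inequalities are reversed for $\gamma<0$ and become equalities for $\gamma=0$. Equation (S10) then gives the sign of $d-d_0$.

Statement (d) follows from $s^2g(z)=(s^2/z)(1-s^2/z)$.

For (e), small $\alpha$ gives $k(\alpha/4s^2)\ge\kappa_-$, so the preceding argument applies on all of $T>0$. Moreover, $k(\alpha/4s^2)$ increases strictly to $k(0)$ as $\alpha\downarrow0$. For small $\alpha$, then, $T^*>0$ exactly when $2s^2\ge k(0)$. ∎

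**Proof of Corollary 3.** As $\omega\to0$, we have $T_0\to0$ and $k_c\le\frac43\ell^2\to0$. Hence $\gamma_c\to\alpha p_c(T-s_c^2)/T^2$. By Eq. (S9), $V/\omega\to\sigma'^2$ uniformly, and likewise $\Delta\to\Delta_0$. Expanding Eq. (10),

$$d-d_0=-\frac12\sum_c\gamma_c\operatorname{Cov}_0(\Delta^2,V_c)+O(\omega^2),$$

which gives Eq. (9). For $J_0J_1>0$, the function $(J_0T-J_1)/T^2$ has a strict extremum at $2J_1/J_0$. Uniform convergence produces a nearby extremum of $d$. ∎

For an example with $J_0<0$, take centroids $u\pm tu'$ with $u,u'$ orthonormal, $p_1=p_2=1/2$, and $\bar\eta_1=-\bar\eta_2\ne0$. Put $m=w\cdot u$ and $m'=w\cdot u'$. Then $\Delta_0=2\bar\eta_1t\,m'\sigma'(m)+O(t^2)$, so $J_0=-2\bar\eta_1^2t^2\operatorname{Var}_0[\sigma'(m)^2]+o(t^2)$, which is negative for small $t$.

**The erf activation.** Equation (S9) becomes

$$V(m)=\frac{4\omega}\pi\int_0^1\frac{\exp\{-2m^2/[1+2\omega(1+t)]\}}{\sqrt{(1+2\omega)^2-4\omega^2t^2}}\,dt .$$

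In particular, $V(0)=\frac2\pi\arcsin\frac{2\omega}{1+2\omega}$, which is less than $1/2$ for $\omega\le1$. Since $0<k(\gamma)\le V(0)$ for $\gamma\ge0$, we get $1<T^*<3/2$ at $\epsilon=1/4$.

For the saturation threshold, note that $k(\gamma)\le1/\gamma$. Thus $T^*\to2s^2>1$ as $\alpha\to\infty$, and Theorem 1 applies. At the peak, the density of $m$ is proportional to $e^{-m^2/2\rho}(4s^2/\alpha+V)^{-1/2}$. For large $|m|$, $\log V(m)\sim-2m^2/(1+4\omega)$.

By monotone convergence, the normalization diverges if $2\rho>1+4\omega$. All the mass then escapes to infinity, and $\mathbb E_\gamma\bar\sigma^2\to1$. If $2\rho<1+4\omega$, the law converges to a probability density, and the limit is less than 1.

**Consistency check for the weights.** Use $\operatorname{Cov}_0(m^2,V)=2\rho^2\partial_\rho k(0)$ in Eq. (S10). This gives

$$\mathbb E_\gamma[m^2]/\rho=1-\alpha\,g\big(T+k(0)\big)\,\rho\,\partial_\rho k(0)+O(\alpha^2).$$

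Along $u$, the formula in Sec. S2 of Ref. [6] reads

$$1-\frac{\bar Q\rho}N\operatorname{Tr}\big[(\tilde K^{-1}-\tilde K^{-1}yy^\top\tilde K^{-1})\,\partial_\rho K\big].$$

For $\delta=0$, the kernel is $K=k(0)\mathbb 1+\mathbb E_0[\bar\sigma^2]\,\tau\tau^\top$. The rank-one part of $\partial_\rho K$ contributes $O(1/N)$. The rest gives $1-\bar Q\alpha\,g\big(T+\bar Qk(0)\big)\rho\,\partial_\rho k(0)$. Since $\bar Q=1+O(\alpha)$, the two expressions agree to first order in the load.
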